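\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem,enumerate,a4wide}
\def\ep{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newenvironment{proof}{\begin{trivlist}\item[]{\em Proof:}}{\hfill$\Box$\end{trivlist}}

\title{Winding, mixing and blow-up near the cone for the inviscid Surface Quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inviscid Surface Quasi-geostrophic equation for data that are homogeneous of degree one, such as perturbations of the cone $\theta=|\bx|$, and more generally for logarithmic spirals. The velocity of the cone is a logarithmic shear. Hence these solutions do not stay homogeneous: they are spirals whose pitch changes in time. For every positive profile with $m$-fold symmetry, $m\ge3$, we prove that the solution is global, that its radial velocity is damped, that it converges weakly to a cone, and that its gradient is unbounded unless it is radial. With two-fold symmetry, arbitrarily small perturbations of the cone blow up in finite time, with a universal profile and rate. For $m\geq 3$ the same spirals describe compactly supported solutions near a conical extremum.
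\end{abstract}

\section{Introduction}

We consider the inviscid Surface Quasi-geostrophic equation (SQG) in the plane,
\begin{equation}\label{SQG}
\pa_t\theta+\bu\cdot\nabla\theta=0,\qquad \bu=-\nabla^\perp\psi,\qquad \psi=\Lambda^{-1}\theta,
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\pa_2,\pa_1)$. It models the temperature on the boundary of a rotating stratified fluid. Since the work of Constantin, Majda and Tabak \cite{CMT} it has also served as a two-dimensional test case for the 3D Euler equations.

A smooth solution can be continued as long as $\int\|\nabla\theta\|_{L^\infty}dt$ is finite \cite{CMT}. Both this quantity and the equation are invariant under $\theta\mapsto\lambda^{-1}\theta(\lambda\bx,t)$. Functions that are homogeneous of degree one are therefore a natural place to look for growth and for singularities. The simplest is the stationary cone $\theta=|\bx|$. In this paper we determine what happens to its scale-invariant perturbations, small or large.

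\subsection{Previous results on the long time behaviour of SQG}

Global smooth rotating and travelling solutions were constructed in \cite{CCG,GS}. Kiselev and Nazarov \cite{KN} obtained arbitrarily large growth of Sobolev norms in finite time. He and Kiselev \cite{HK} found solutions that either blow up or have exponentially growing derivatives. Near the state $\theta=x_2$, dispersion extends the lifespan of perturbations of size $\ep$ to $\ep^{-4/3}$ \cite{EW} and, for localized data, to $\ep^{-2}$ \cite{JW}. Singular solutions of the form $x_2g(x_1,t)$, whose gradient is unbounded from the start, go back to Castro and C\'ordoba \cite{CC}; see also \cite{HQSW}.

Elgindi and Jeong \cite{EJ} introduced the solutions $\theta=rf(\alpha,t)$, where $(r,\alpha)$ are polar coordinates and $f$ has mean zero and $m$-fold symmetry, that is, period $2\pi/m$. The profile satisfies
\begin{equation}\label{frozen}
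\pa_tf=2Sf\,\pa_\alpha f-f\,\pa_\alpha Sf,\qquad \widehat{Sf}(n)=\frac{n^2-1}{|n|(n^2-4)}\hat f(n)\quad(|n|\ge3).
\end{equation}
They showed that a singularity of \eqref{frozen} would give one for a compactly supported Lipschitz solution. Stationary profiles were found in \cite{PC}. Castro, C\'ordoba and Zheng \cite{CCZ} studied \eqref{frozen} near $f=1$, with $S1=0$, in order to describe perturbations of the cone. For $m\ge3$ they proved that a perturbation of size $\ep$ stays of that size for a time $\ep^{-4}$, and they constructed travelling waves.

Up to smoothing terms, \eqref{frozen} is the Okamoto--Sakajo--Wunsch model \cite{OSW} with advection parameter $2$. For global regularity in that family under sign conditions see \cite{LLR,HQS}.

\subsection{Logarithmic spirals and main results}

The integral defining $\Lambda^{-1}|\bx|$ diverges. In \cite{CCZ} it is regularized by subtracting from the kernel terms that are not polynomials in $\bx$. The result is a multiple of $|\bx|^2$, so that the cone rotates rigidly. However, if the cone is truncated at a large radius, the Biot--Savart law gives
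\[
\Lambda^{-1}|\bx|=-\tfrac14|\bx|^2\log|\bx|
\]
in the limit, up to a constant and a multiple of $|\bx|^2$. The angular velocity is then $\frac12\log r$ up to a constant, and this shear destroys homogeneity. The theorems of \cite{CCZ} are not affected as statements about \eqref{frozen}. But that equation describes SQG only when the mean of $f$ vanishes.

We therefore subtract from the kernel only a constant and a multiple of $|\bx|^2$. For an $m$-fold symmetric Lipschitz function with $\theta(0)=0$ and $m\ge2$, we set
\begin{equation}\label{BS}
\psi(\bx)=\lim_{\delta\to0^+}\frac1{2\pi}\int_{\R^2}\left(\frac1{|\bx-\by|}-\frac1{|\by|}-\frac{|\bx|^2}{4|\by|^3}\mathbf 1_{|\by|>r_0}\right)\frac{\theta(\by)}{|\by|^{\delta}}\,d\by,
\end{equation}
with the angular integration performed first. For $m\geq3$ one can simply put $\delta=0$. On compactly supported functions \eqref{BS} gives the usual SQG equation in a rotating frame, and the constant $r_0$ only selects the frame.

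The class of solutions that is preserved by the flow consists of the logarithmic spirals
\begin{equation}\label{ansatz}
\theta(\bx,t)=r\,f\big(\alpha-\beta(t)\log r,\,t\big),
\end{equation}
with a pitch $\beta$ that depends on time. Write $\av{f}$ for the mean over $\T=\R/2\pi\Z$ and a prime for the derivative on $\T$. We show in section \ref{sec:eq} that \eqref{ansatz} solves SQG if
\begin{equation}\label{system}
\pa_tf=2S_\beta f\,f'-f\,(S_\beta f)',\qquad \frac{d\beta}{dt}=\frac a2,\qquad a=\av f .
\end{equation}
Here $S_\beta$ is an explicit Fourier multiplier with $S_0=S$. Thus \eqref{frozen} is the first equation of \eqref{system} with the pitch frozen at zero. Homogeneous data correspond to $\beta_0=\beta(0)=0$.

Our first result describes the solutions with a positive profile of any size. We denote by $u^r$ the radial velocity.

\begin{thm}\label{thm1}
Let $f_0\in H^k(\T)$, $k\ge2$ an integer, be strictly positive and $m$-fold symmetric. Assume that $m\ge3$ and $\beta_0\in\R$, or that $m=2$ and $\beta_0>0$. Then \eqref{system} has a unique solution with $f\in C([0,\infty);H^k)$. The corresponding solution \eqref{ansatz} of SQG has the following properties.
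\begin{enumerate}[(i)]
\item There is $a_\infty>0$ such that $a(t)\to a_\infty$ and $\beta(t)/t\to a_\infty/2$ as $t\to\infty$.
\item $\theta(t)\to a_\infty|\bx|$ in the sense of distributions. For every $0<p<1$ and $r>0$,
\[
\|r^{-1}u^r(r,\cdot,t)\|_{L^p(\T)}\le \frac{C(p,f_0,\beta_0)}{1+t}.
\]
\item If $f_0$ is not constant, then $\limsup_{t\to\infty}t^{-1}\|\nabla\theta(t)\|_{L^\infty}>0$. More precisely, either $\|\nabla\theta(t)\|_{L^\infty}\ge ct$ for some $c>0$ and all large $t$, or $\int_1^\infty t^{-2}\log(2+\|\nabla\theta\|_{L^\infty})\,dt=\infty$.
\item Let $m\ge3$, $\beta_0=0$ and $\av{f_0}=1$, and let $\ep=\|f_0-1\|_{H^2}$ be small. Then for $0\le t\le e^{c/\ep}$,
\[
\|f(t)-1\|_{H^2}\le C\ep,\qquad |u^r|\le \frac{C\ep\, r}{1+t},\qquad \|\nabla\theta(t)\|_{L^\infty}\ge ct\|f_0'\|_{L^2},
\]
where $c,C>0$ depend only on $m$. For some nonconstant data, with $\ep$ arbitrarily small, these bounds hold for all $t\ge0$.
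\end{enumerate}
\end{thm}

So the lifespan is infinite, but the cone is unstable in the Lipschitz norm, and it is approached only through mixing. This is the picture of inviscid damping, known for the 2D Euler equations from \cite{BM}.

The case left out of Theorem \ref{thm1} is that of a two-fold symmetric spiral which unwinds. There the lifespan can be finite, however small the perturbation is.

\begin{thm}\label{thm2}
Let $\beta_0<0$ and $M\ge1$. There is $\ep_0>0$ with the following property. Let $f_0\in H^2(\T)$ be $\pi$-periodic, with $\av{f_0}=1$ and
\[
0<\ep=\|f_0'\|_{L^2}\le \ep_0,\qquad \ep\le M|\hat f_0(2)| .
\]
Then the solution of \eqref{system} exists on a finite interval $[0,T)$, and $T\to2|\beta_0|$ as $\ep\to0$. There are a constant $A>0$ and angles $\xi_0(t)$ such that, as $t\to T$,
\[
(T-t)^{1/3}f(\xi+\xi_0(t),t)\to A|\sin\xi|\quad\text{uniformly},\qquad (T-t)^{-2/3}\beta(t)\to-\frac{3A}{2\pi}.
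\]
In particular $\|\nabla\theta(t)\|_{L^\infty}$ is finite for $t<T$ and is at least $c(T-t)^{-1/3}$ near $T$.
\end{thm}

For example, $\theta_0=r\big(1+\ep\cos2(\alpha+\log r)\big)$ blows up at a time close to $2$ for every small $\ep>0$. The set of profiles that blow up has nonempty interior among the $\pi$-periodic $H^2$ profiles of mean one.

The last result shows that \eqref{system} is what solutions of finite energy do near a conical extremum. We write $R_\omega$ for the rotation by the angle $\omega$. A Lipschitz solution is one whose gradient is bounded on compact time intervals.

\begin{thm}\label{thm3}
Let $m\ge3$ and let $\Theta$ be a spiral solution given by Theorem \ref{thm1}.
\begin{enumerate}[(i)]
\item $\Theta$ is the only $m$-fold symmetric Lipschitz solution of \eqref{SQG}, \eqref{BS} that vanishes at the origin and has the datum $\Theta(\cdot,0)$.
\item Let $\theta_0$ be $m$-fold symmetric, compactly supported and smooth outside the origin. Assume that $|\nabla\theta_0|+|\bx||\nabla^2\theta_0|$ is bounded and that $\theta_0(\bx)=\theta_0(0)+\Theta(\bx,0)+o(|\bx|)$ as $\bx\to0$. Then \eqref{SQG}, with the usual operator $\Lambda^{-1}$, has a unique compactly supported Lipschitz solution for a short time. As long as such a solution exists, there are angles $\omega_\lambda(t)$ such that
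\[
\lambda^{-1}\big(\theta(\lambda R_{\omega_\lambda(t)}\bx,t)-\theta_0(0)\big)\to\Theta(\bx,t)\qquad\text{as }\lambda\to0,
\]
locally uniformly in $\bx$. Hence $\|\nabla\theta(t)\|_{L^\infty}\ge\|\nabla\Theta(t)\|_{L^\infty}$.
\end{enumerate}
\end{thm}

In particular, if the tip is not round, the solution either leaves the Lipschitz class in finite time or satisfies $\limsup_{t\to\infty}t^{-1}\|\nabla\theta\|_{L^\infty}>0$.

\begin{rem}
We do not treat profiles that change sign, and we do not prove that the profile in Theorem \ref{thm1} is bounded uniformly in time. The solutions of Theorems \ref{thm1} and \ref{thm2} have infinite energy, as do those of \cite{CCZ}. Since Theorem \ref{thm3} needs $m\ge3$, we do not claim a singularity of finite energy.
\end{rem}

\subsection{Main ideas of the proofs}

Spirals with a constant pitch were studied for the Euler equations by Jeong and Said \cite{JS}, who found that the mean of the profile is monotone. For SQG the mean also varies, and in addition it drives the pitch. Conservation of $\av{f^{-2}}$ keeps the mean away from zero, so the pitch never stops increasing.

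\subsubsection{Strategy of the proof of Theorem 1: a Riccati inequality}

We take $s=2\operatorname{arsinh}\beta$ as the time variable, so that $s\approx2\log t$ for large $t$. In this variable the normalized profile $F=f/a$ solves a perturbation of the Okamoto--Sakajo--Wunsch model. Along characteristics, $F$ and its Hilbert transform $G$ satisfy a Riccati system, forced by a nonnegative quadratic form $Q$. Positivity of a form of this kind, and the reduction to an Ermakov--Pinney equation, were used by Bauer, Kolev and Preston \cite{BKP} to prove blow-up for another member of the family. Here the sign is the opposite one, and it prevents $F$ from becoming large.

The difficulty is that the spiral adds an operator of order $-1$. It is not small, and it is not bounded from $L^1$ to $L^\infty$. We bound its contribution pointwise by $Q$ and by the rate of change of the mean.

\subsubsection{Strategy of the proof of Theorem 2: the second Fourier mode}

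The multiplier $S_\beta$ has a pole at $\beta=0$ on the modes $n=\pm2$. As the spiral unwinds, the flow is dominated by a linear strain. Related reductions appear in \cite{KS,EJ2,El}. A linear strain preserves the areas spanned by pairs of points of the curve $f(\xi)^{-1}(\cos\xi,\sin\xi)$. We show that the full flow almost preserves them. The curve then stays close to an ellipse, and this forces the second mode to grow without bound.

\subsection{Outline of the paper}

We derive \eqref{system} in section \ref{sec:eq}, and study the multiplier and the local theory in section \ref{sec:mult}. Section \ref{sec:hilbert} contains the pointwise estimate. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in sections \ref{sec:global}, \ref{sec:blowup} and \ref{sec:compact}.

\section{The equation of motion}\label{sec:eq}

We use $\hat f(n)=\av{fe^{-in\xi}}$ and normalized $L^p(\T)$ norms. If $\alpha'$ is the argument of $\by$ and $|\by|\ge2r$, then
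\begin{equation}\label{taylor}
\frac1{|\bx-\by|}=\frac1{|\by|}+\frac{r\cos(\alpha-\alpha')}{|\by|^2}+\frac{r^2\big(1+3\cos2(\alpha-\alpha')\big)}{4|\by|^3}+O\Big(\frac{r^3}{|\by|^4}\Big).
\end{equation}
So, after the angular integration, \eqref{BS} converges absolutely for $\delta>0$, and also for $\delta=0$ if $m\ge3$.

Let $S_\beta$ be the Fourier multiplier with symbol $\sigma_\beta$, where $\sigma_\beta(0)=0$, $\sigma_\beta(-n)=\overline{\sigma_\beta(n)}$ and
\begin{equation}\label{symbol}
\sigma_\beta(n)=\frac12\,\frac{\Gamma(z-1)\,\Gamma(\bar z+\frac32)}{\Gamma(z-\frac12)\,\Gamma(\bar z+2)},\qquad z=\frac{n(1+i\beta)}2,\quad n\ge2 .
\end{equation}
For $\beta=0$ and $n\ge3$ this is the symbol in \eqref{frozen}.

\begin{lem}\label{lem:psi}
Let $\theta=rf(\alpha-\beta\log r)$, where $f\in H^2$ is $m$-fold symmetric and either $m\ge3$, or $m=2$ and $\beta\ne0$. For a suitable absolute constant $r_0$,
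\[
\psi=\av f\Big(\frac{r^2}8-\frac{r^2}4\log r\Big)+r^2(S_\beta f)(\alpha-\beta\log r).
\]
\end{lem}
\begin{proof}
For $\theta=r$, the change of variables $\by\to\lambda\by$ in \eqref{BS} gives
\[
\psi(\lambda\bx)=\lambda^2\psi(\bx)-\tfrac14\lambda^2r^2\log\lambda .
\]
Hence $\psi=c_0r^2-\frac14r^2\log r$. The number $c_0-\frac14\log r_0$ does not depend on $r_0$, so we can fix $r_0$ with $c_0=1/8$.

On the modes $n\neq0$ the subtracted terms integrate to zero. For $-2<\Re\gamma<-1$, the Fourier transform of homogeneous functions \cite[Ch.~IV, Theorem 4.1]{SW} gives
\[
\Lambda^{-1}(r^\gamma e^{in\alpha})=\frac12\,\frac{\Gamma(\frac{|n|-\gamma-1}2)\,\Gamma(\frac{|n|+\gamma+2}2)}{\Gamma(\frac{|n|-\gamma}2)\,\Gamma(\frac{|n|+\gamma+3}2)}\;r^{\gamma+1}e^{in\alpha}.
\]
The $n$-th angular coefficient of $|\bx-\by|^{-1}$ is $O(r^{|n|}|\by|^{-|n|-1})$ for large $\by$. The identity therefore extends analytically to $-2<\Re\gamma<|n|-1$. We take $\gamma=1-\delta-in\beta$, let $\delta\to0$, and sum the absolutely convergent Fourier series of $f$.
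\end{proof}

The radial and angular components of the velocity are
\begin{equation}\label{vel}
u^r=r(S_\beta f)',\qquad u^\alpha=r\Big(\frac a2\log r-2S_\beta f+\beta(S_\beta f)'\Big).
\end{equation}
Also $\pa_r\theta=f-\beta f'$ and $r^{-1}\pa_\alpha\theta=f'$. Therefore
\[
\frac1r(\pa_t\theta+\bu\cdot\nabla\theta)=\Big(\frac a2-\frac{d\beta}{dt}\Big)f'\log r+\pa_tf-2S_\beta f\,f'+f(S_\beta f)',
\]
which vanishes if \eqref{system} holds. With $b=\sqrt{1+\beta^2}$ we also obtain
\begin{equation}\label{grad}
\|f\|_{L^\infty}\le\|\nabla\theta\|_{L^\infty}\approx\|f\|_{L^\infty}+b\|f'\|_{L^\infty}.
\end{equation}

\section{The multiplier and the local theory}\label{sec:mult}

\begin{lem}\label{lem:symbol}
Let $\kappa=5\beta/(2b^2)$. For $n\ge3$ and $\beta\in\R$,
\begin{equation}\label{expansion}
-inb\,\sigma_\beta(n)=-i+k_\beta(n),\qquad \Big|k_\beta(n)+\frac\kappa n\Big|\le\frac{C}{n^2b^2}.
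\end{equation}
For $n=2$ the same holds when $|\beta|\ge\beta_*>0$, with $C$ depending on $\beta_*$. Moreover
\begin{equation}\label{pole}
\sigma_\beta(2)=\frac3{16i\beta}+O(1)\qquad\text{as }\beta\to0 .
\end{equation}
\end{lem}
\begin{proof}
For large $z$ in the right half-plane, Stirling's formula gives
\[
\frac{\Gamma(z+p)}{\Gamma(z+q)}=z^{p-q}\Big(1+\frac{(p-q)(p+q-1)}{2z}+O(|z|^{-2})\Big).
\]
Hence
\[
\sigma_\beta(n)=\frac1{2|z|}\Big(1+\frac5{8z}-\frac5{8\bar z}+O(|z|^{-2})\Big).
\]
By continuity this holds on every closed subset of $\{\Re z\ge1\}$ that avoids the pole $z=1$. Since $2|z|=nb$ and $z^{-1}-\bar z^{-1}=-4i\beta/(nb^2)$, we get \eqref{expansion}. For \eqref{pole}, use $\Gamma(i\beta)=(i\beta)^{-1}+O(1)$ in \eqref{symbol}.
\end{proof}

We call an interval of pitches \emph{admissible} if $m\ge3$, or if $m=2$ and its closure does not contain $0$. In sections \ref{sec:mult}--\ref{sec:global} we work on such an interval, and constants may depend on it.

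Let $f>0$ and set
\[
s=2\operatorname{arsinh}\beta,\qquad F=\frac fa,\qquad U=-bS_\beta F,\qquad \ell=\pa_s\log a .
\]
Then $b=\cosh(s/2)$ and $ds=(a/b)\,dt$, and the first equation of \eqref{system} reads $\pa_sf+2Uf'=U'f$. Let $H$ be the Hilbert transform, with symbol $-i\sgn n$. Let $K$ be the real operator with symbol $k_\beta(n)$ for $n>0$ that annihilates constants. We obtain a closed equation for $F$:
\begin{equation}\label{Feq}
\pa_sF+2UF'=(U'-\ell)F,\qquad U'=HF+KF,\qquad \ell=3\av{F\,KF}.
\end{equation}
Conversely, $a$ and $t$ are recovered from a solution of \eqref{Feq} by integration.

Since $F>0$ and $\av F=1$, we have $|\hat F(n)|\le1$. Put
\[
\mu=\max F,\qquad L=\log(2+\mu),\qquad P=\sum_{n\ne0}\frac{|\hat F(n)|^2}{|n|}.
\]
By \eqref{expansion},
\begin{equation}\label{ell}
|\ell+3\kappa P|\le Cb^{-2}\min(1,P).
\end{equation}
Split the sum $\sum|\hat F(n)|/|n|$ at $|n|=\mu$ and use $\|F\|_{L^2}^2\le\mu$. The sum is at most $CL$, and so
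\begin{equation}\label{logs}
\|KF\|_{L^\infty}+P+|\ell|\le CL .
\end{equation}

\begin{lem}\label{lem:local}
For a positive $m$-fold symmetric datum in $H^k$ with mean one, $k\geq2$, equation \eqref{Feq} has a unique local solution in $C_sH^k$, in both directions of time. It stays positive with mean one. It can be continued past the end of a bounded admissible interval on which $\mu$ is bounded. Moreover,
\begin{equation}\label{astar}
a_*=\av{f^{-2}}^{-1/2}\quad\text{is conserved, and}\quad a\ge a_*,
\end{equation}
with equality only if $f$ is constant.
\end{lem}
\begin{proof}
The map $F\mapsto U'$ is bounded on every $H^j$ and depends continuously on $s$. The usual product estimates give
\[
\big|\pa_s\|F\|_{H^k}\big|\le C\big(\|F\|_{L^\infty}+\|U'\|_{L^\infty}+|\ell|\big)\|F\|_{H^k},
\]
and differences of solutions are estimated in $L^2$. Local existence and uniqueness follow by the standard energy method. The mean is preserved because $\pa_s\av F=\ell(1-\av F)$, and the sign is preserved along characteristics.

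Differentiating \eqref{Feq} we find $\pa_sF'+2UF''+U'F'=U''F-\ell F'$. The last two terms on the left cancel when tested against $F'$, so
\begin{equation}\label{H1}
\tfrac12\pa_s\|F'\|_{L^2}^2=\av{U''FF'}-\ell\|F'\|_{L^2}^2\le C\mu\|F'\|_{L^2}^2 .
\end{equation}
If $\mu$ is bounded, then so is $\|U'\|_{L^\infty}\le C\|F'\|_{L^2}$. The $H^k$ norm and $1/F$ then stay bounded.

Finally, $\pa_sf^{-2}+(2Uf^{-2})'=0$, and \eqref{astar} follows from Jensen's inequality.
\end{proof}

\section{The Hilbert transform along characteristics}\label{sec:hilbert}

Let $D=\pa_s+2U\pa_\xi$, $G=HF$ and $h=KF$. For $j\ge1$ put
\[
z_j=\hat F(j)e^{ij\xi},\qquad Y_j=\frac1j\sum_{l\le j}lz_l,\qquad Q=\sum_{j,l\ge1}\frac{\min(j,l)}{\max(j,l)}z_j\bar z_l .
\]
These are functions of $(\xi,s)$. Since
\[
\frac{\min(j,l)}{\max(j,l)}=jl\sum_{n\ge\max(j,l)}\Big(\frac1{n^2}-\frac1{(n+1)^2}\Big),
\]
we have
\begin{equation}\label{Qpos}
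Q=\sum_{n\ge1}\frac{2n+1}{(n+1)^2}|Y_n|^2\ge\frac12\sum_{n\ge1}\frac{|Y_n|^2}n .
\end{equation}

\begin{lem}\label{lem:riccati}
A positive solution of \eqref{Feq} with mean one satisfies
\begin{equation}\label{riccati}
DF=(G+h-\ell)F,\qquad DG=\tfrac12(G^2-F^2)+(h-\ell)G+\mathcal V,
\end{equation}
where, at every point and for some constant $C_0\ge1$,
\begin{equation}\label{Vbound}
\mathcal V\le-3Q+C_0(1+|\ell|),\qquad |h|\le C(1+\sqrt Q).
\end{equation}
\end{lem}
\begin{proof}
The first equation is \eqref{Feq}. Applying $H$ to it we get
\[
DG=(U'-\ell)G+[H,U']F-2[H,U]F'.
\]
Suppose that $U$ has frequency $j\neq0$ and $F$ has frequency $l$. Their contribution to the two commutators is
\[
-i\big(\sgn(j+l)-\sgn l\big)\Big(1-\frac{2l}j\Big)\widehat{U'}(j)\hat F(l)e^{i(j+l)\xi}.
\]
It vanishes unless $l=0$, or $l$ and $j$ have opposite signs and $|l|\le|j|$. Hence the commutators add up to
\[
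-2\Re\sum_{j\ge1}\big(1+ik_\beta(j)\big)z_jB_j,\qquad B_j=1+2\sum_{1\le l<j}\Big(1+\frac{2l}j\Big)\bar z_l+3\bar z_j .
\]
With $Z=\sum z_j$ we have $F=1+2\Re Z$ and $G=2\Im Z$. Therefore
\[
2\Re\sum_jz_jB_j=2\Re Z+2|Z|^2+4Q=\tfrac12(F^2+G^2-1)+4Q .
\]
This proves \eqref{riccati} with
\[
\mathcal V=\tfrac12-4Q+E,\qquad E=2\Im\sum_jk_\beta(j)z_jB_j .
\]

To estimate $E$ we sum by parts, using $z_j=Y_j-\frac{j-1}jY_{j-1}$ with $Y_0=0$. First,
\[
B_j=1+6\bar Y_j+2\bar W_j-3\bar z_j,\qquad W_j=\sum_{l<j}\frac{Y_l}{l+1}.
\]
Second, for $l\ge0$,
\[
T_l:=\sum_{j>l}\frac{z_j}j=-\frac{l\,Y_l}{(l+1)^2}+\sum_{j>l}\frac{2j+1}{j(j+1)^2}Y_j .
\]
By \eqref{Qpos}, $|Y_j|\le\sqrt{2jQ}$. It follows that
\[
|W_j|\le C\sqrt{jQ},\qquad |T_l|\le C\sqrt{Q/(l+1)} .
\]
Since $|z_j|\le1$, \eqref{expansion} gives $h=-2\kappa\Re T_0+O(1)$. This is the second bound in \eqref{Vbound}.

In the same way, the $O(j^{-2})$ part of $k_\beta(j)$ contributes at most $C(1+\sqrt Q)$ to $E$. As $|z_j|^2$ is real, the rest of $E$ is
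\[
-2\kappa\Im\Big(T_0+6\sum_j\frac{z_j\bar Y_j}j+2\sum_l\frac{\bar Y_lT_l}{l+1}\Big).
\]
By the Cauchy--Schwarz inequality and \eqref{Qpos}, the first sum is at most $\sqrt{PQ}$ in absolute value. We split the second sum at $l=N$. For $l\le N$ we use $|Y_l|\le l$, and for $l>N$ we use Cauchy--Schwarz again. This gives the bound $C_N\sqrt Q+CN^{-1/2}Q$. Since $\kappa$ is bounded, a fixed large $N$ yields
\[
|E|\le Q+C(1+\kappa^2P).
\]
Finally, $\kappa^2P\le C(1+|\ell|)$ by \eqref{ell}.
\end{proof}

\section{Global existence and mixing}\label{sec:global}

\subsection{No singularity on admissible intervals}

\begin{lem}\label{lem:global}
A positive solution of \eqref{Feq} extends forward to every admissible interval of pitches that starts at its initial pitch.
\end{lem}
\begin{proof}
Suppose that the solution exists on $[s_0,s^*)$, where $s^*<\infty$ and the interval is admissible. By Lemma \ref{lem:local} it suffices to bound $\mu$. Write $\ell=\ell_+-\ell_-$.

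{\bf Step 1: $\ell_-$ is integrable near $s^*$.} If $s^*\le0$, then $\kappa\le0$ and \eqref{ell} gives $\ell_-\le C$. If $s^*>0$, then $\kappa\ge0$ near $s^*$, so $\ell_+\le C$ there. The integral of $\ell=\pa_s\log a$ is bounded below because $a\ge a_*$. Hence $\ell_-$ is integrable.

{\bf Step 2: $G$ cannot become large again.} Where $G\ge C_0$, we have
\[
hG\le Q+CG^2,\qquad -\ell G+C_0|\ell|\le2G\ell_- .
\]
By Lemma \ref{lem:riccati}, at such points
\[
D(1/G)\ge-C_1(1+\ell_-).
\]
Choose $s_1<s^*$ with $C_1\int_{s_1}^{s^*}(1+\ell_-)\,ds\le1/(2C_0)$. If $G\le C_0$ on a characteristic at some time $s_2\ge s_1$, then $G\le2C_0$ on that characteristic throughout $[s_2,s^*)$.

{\bf Step 3: the bound on $F$.} Let $\mathcal E=(F^2+G^2)/F\geq F$. From \eqref{riccati},
\[
D\mathcal E=(h-\ell)\mathcal E+\frac{2G}F\,\mathcal V .
\]
Fix a characteristic. Let $s_2$ be the first time in $[s_1,s^*)$ at which $G\le C_0$ on it, with $s_2=s^*$ if there is none.

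On $[s_1,s_2)$ we have $G\ge1$, so $0<G/F\le\mathcal E$. Then \eqref{logs} and \eqref{Vbound} give $D\log\mathcal E\le CL$. On $[s_2,s^*)$, Step 2 gives $D\log F\le2C_0+CL$.

The function $\mathcal E(\cdot,s_1)$ is bounded because $F(\cdot,s_1)$ is strictly positive. Taking the supremum over all characteristics, we find
\[
\log\mu(s)\le C_2+C\int_{s_1}^s\log(2+\mu(s'))\,ds' .
\]
By Gronwall's lemma, $\mu$ is bounded.
\end{proof}

\subsection{Long time behaviour and proof of Theorem \ref{thm1}}

Under the hypotheses of the theorem $[\beta_0,\infty)$ is admissible, so $F$ exists for all $s\ge s_0$.

\medskip\noindent{\bf Global existence and (i).}
For $s\ge0$, \eqref{ell} gives $\pa_s\log a\le Cb^{-2}$, and $b^{-2}$ is integrable in $s$. Since $a\ge a_*$, the function $a$ is bounded and has a limit $a_\infty\ge a_*$. Hence $t=\int(b/a)\,ds\to\infty$, and the solution is global in $t$. From $d\beta/dt=a/2$ we get (i), and also $b\approx1+t$.

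\medskip\noindent{\bf Proof of (ii).}
Write $f-a=g'$ with $\|g\|_{L^\infty}\le Ca$. For a test function $\varphi$, integration by parts in $r$ gives
\[
\int_{\R^2}(\theta-ar)\varphi\,d\bx=\frac1\beta\int_0^{2\pi}\!\!\int_0^\infty g(\alpha-\beta\log r)\,\pa_r(r^3\varphi)\,dr\,d\alpha=O(1/t).
\]
By \eqref{vel}, $u^r/r=-(a/b)(HF+KF)$. We have $\|KF\|_{L^2}\le C$ because $|\hat F(n)|\le1$. Kolmogorov's inequality gives $\|HF\|_{L^p}\le C_p\|F\|_{L^1}=C_p$ for $p<1$. This proves (ii).

\medskip\noindent{\bf Proof of (iii).}
Let $c_*=a_*/a=\av{F^{-2}}^{-1/2}$ and $d=1-c_*$. Then $d>0$ initially and $\pa_sd=c_*\ell$. The function $\Phi(x)=x+\frac12x^{-2}-\frac32$ satisfies
\[
\av{\Phi(F/c_*)}=d/c_*,\qquad \Phi(x)\gtrsim\min\big((x-1)^2,|x-1|\big)\quad(x>0).
\]
Split $F-c_*=g_1+g_2$, where $g_2$ is the restriction to $\{F>2c_*\}$. Then $\|g_1\|_{L^2}^2\le Cd$, $\|g_2\|_{L^1}\le Cd$ and $|g_2|\le\mu$. Separating the frequencies of $g_2$ below and above $\mu$, we get
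\[
P\le C\big(d+d^2L+\mu^{-1}\|g_2\|_{L^2}^2\big)\le CdL .
\]
By \eqref{ell}, $|\ell|\le CP/b$. Hence $|\pa_s\log d|\le CL/b$. By \eqref{grad} and \eqref{astar}, this means
\[
\Big|\frac{d}{dt}\log d\Big|\le C\,\frac{\log(2+\|\nabla\theta\|_{L^\infty})}{(1+t)^2}.
\]
If the right-hand side is integrable, then $d$ is bounded below. As $\max F\ge1$ and $\min F\le c_*$, we have $\|F'\|_{L^\infty}\ge d/(2\pi)$. Then \eqref{grad} gives $\|\nabla\theta\|_{L^\infty}\ge ct$. If the right-hand side is not integrable, then $t^{-1}\|\nabla\theta\|_{L^\infty}$ is unbounded. This proves (iii).

\medskip\noindent{\bf Proof of (iv).}
Let $g=F-1$. Then
\[
\pa_sg+2Ug'=Hg+Kg+U'g-\ell(1+g).
\]
The operator $H$ is skew-adjoint, $K$ has norm at most $C/b$, and $|\ell|\le C\|g\|_{L^2}^2/b$. As long as $\|g\|_{H^2}\le1$, we obtain
\begin{equation}\label{small}
\big|\pa_s\|g\|_{\dot H^j}\big|\le C\big(b^{-1}+\|g\|_{H^2}\big)\|g\|_{\dot H^j},\qquad j=1,2.
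\end{equation}
Since $\int b^{-1}ds<\infty$, both norms stay comparable to their initial values for $s\le c/\ep$. On that interval $a=1+O(\ep^2)$, $\beta\approx t$ and $s\le C\log(2+t)$. The three bounds now follow from \eqref{vel} and \eqref{grad}.

For the last assertion we use travelling waves of \eqref{Feq} with $K=0$, obtained by bifurcation as in \cite{CCZ}. The function $1+g(\xi-vs)$ solves that equation if
\[
(v+2\Lambda^{-1}g)g'+(1+g)Hg=0,
\]
where now $\Lambda=H\pa_\xi$. The left-hand side is a smooth map from even, mean zero, $m$-fold symmetric $H^3$ functions to odd $m$-fold symmetric $H^2$ functions. Its linearization at $g=0$ sends $\cos n\xi$ to $(1-vn)\sin n\xi$. At $v=1/m$ the kernel and the cokernel are one-dimensional, and $\pa_v(1-vm)\ne0$. The Crandall--Rabinowitz theorem \cite{CR} gives solutions $(g_\eta,v_\eta)$ with $g_\eta=\eta\cos m\xi+o(\eta)$ in $H^3$, for small $\eta>0$.

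Solve \eqref{Feq} backwards from $s=N$ with the datum $1+g_\eta(\xi-v_\eta N)$. Put $w=F-1-g_\eta(\xi-v_\eta s)$. As long as $\|w\|_{H^2}\leq1$, the energy estimate gives
\[
\big|\pa_s\|w\|_{H^2}\big|\le C\big(\eta+\|w\|_{H^2}+b^{-1}\big)\|w\|_{H^2}+C\eta b^{-1}.
\]
Recall that $b^{-1}\le2e^{-s/2}$. For small $\eta$, a continuity argument gives $\|w(s)\|_{H^2}\le C\eta e^{-s/2}$ on $[0,N]$, uniformly in $N$. A subsequence converges, as $N\to\infty$, to a solution on $[0,\infty)$ with the same bound.

For this solution $\|F-1\|_{H^2}\approx\|F'\|_{L^2}\approx\eta$ when $s$ exceeds a fixed constant. By \eqref{small} the same is true for all $s\ge0$. The three bounds then hold for all $t\ge0$, and Theorem \ref{thm1} is proved.

\section{Finite time blow-up}\label{sec:blowup}

Let $m=2$ and $\beta_0<0$. By Lemma \ref{lem:global} the solution exists as long as $\beta<0$. We use the time $\rho\in[0,\infty)$ defined by $\beta=\beta_0e^{-\rho}$. Then
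\begin{equation}\label{rhoeq}
\pa_\rho f+2Vf'=V'f,\qquad V=-\frac{2|\beta|}aS_\beta f .
\end{equation}
Put $\zeta=\hat f(2)$ and $X=\|f'\|_{L^2}$. By Lemma \ref{lem:symbol}, $V=V_0+V_1$, where both parts have mean zero and
\begin{equation}\label{split}
V_0'=\frac3{4a}\big(\zeta e^{2i\xi}+\bar\zeta e^{-2i\xi}\big),\qquad |\widehat{V_1'}(n)|\le\frac{C|\beta|}a|\hat f(n)| .
\end{equation}
Constants in this section may depend on $\beta_0$. In particular $\|V_1'\|_{L^\infty}+\|V_1''\|_{L^2}\le C|\beta|X/a$. Define
\[
I(\rho)=\int_0^\rho\frac{|\beta|X}a\,d\rho' .
\]

\subsection{Almost conservation of areas}

Let $\be(\xi)=(\cos\xi,\sin\xi)$. Let $\xi(\rho,\omega)$ be the flow of $2V$, with $\xi(0,\omega)=\omega$. Set $\bp(\rho,\omega)=\be(\xi)/f(\xi,\rho)$ along this flow.

\begin{lem}\label{lem:area}
Between two times $\rho_1<\rho_2$, each product $\bp(\rho,\omega)\times\bp(\rho,\tilde\omega)$ is multiplied by a factor $\exp O(I(\rho_2)-I(\rho_1))$. If $\ep+I(\rho)$ is small enough, then at time $\rho$
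\begin{equation}\label{shape}
\|f\|_{L^\infty}\le2a,\qquad|\hat f(4)|\le\frac a{10},\qquad f(\xi)\approx a|\sin(\xi-\xi_0)|+\frac1a
\end{equation}
for some angle $\xi_0=\xi_0(\rho)$.
\end{lem}
\begin{proof}
The product equals $\sin(\tilde\xi-\xi)/(f(\xi)f(\tilde\xi))$. Its logarithmic derivative is
\[
2\big(V(\xi)-V(\tilde\xi)\big)\cot(\xi-\tilde\xi)-V'(\xi)-V'(\tilde\xi).
\]
This expression vanishes when $V$ is a multiple of $\sin(2\xi+c)$, and hence for $V_0$. For the $\pi$-periodic function $V_1$ it is at most $4\|V_1'\|_{L^\infty}$ in absolute value. This proves the first claim.

Let $\delta=\ep+I(\rho)$. Since $f_0=1+O(\ep)$, we have
\[
\bp(\rho,\omega)\times\bp(\rho,\tilde\omega)=e^{O(\delta)}\sin(\tilde\omega-\omega).
\]
Let $\mathcal A$ be the matrix with columns $\bp(\rho,0)$ and $\bp(\rho,\pi/2)$. Then $\det\mathcal A=e^{O(\delta)}$. By Cramer's rule,
\[
\mathcal A^{-1}\bp(\rho,\omega)=\big(e^{O(\delta)}\cos\omega,\;e^{O(\delta)}\sin\omega\big).
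\]
Taking lengths, we find
\[
f(\xi)=e^{O(\delta)}\mathcal N(\xi),\qquad \mathcal N(\xi)=|\mathcal A^{-1}\be(\xi)| .
\]
The function $\mathcal N$ is the restriction of a norm to the circle, so $\mathcal N+\mathcal N''\ge0$. This gives $15|\hat{\mathcal N}(4)|\le\av{\mathcal N}$. Also $\mathcal N\ge(\max\mathcal N)|\sin(\xi-\xi_0)|$ for some $\xi_0$, so $\max\mathcal N\le\frac\pi2\av{\mathcal N}$. The singular values of $\mathcal A^{-1}$ are therefore comparable to $a$ and $1/a$, and \eqref{shape} follows.
\end{proof}

\subsection{Growth of the second mode and proof of Theorem \ref{thm2}}

{\bf Step 1: blow-up.} For small $\ep$ we have $a\ge a_*\ge1/2$. Taking Fourier coefficients in \eqref{rhoeq} and using \eqref{split}, we get
\begin{align}
\pa_\rho\zeta&=\frac34\Big(\zeta+5\bar\zeta\,\frac{\hat f(4)}a\Big)+O\Big(|\beta||\zeta|+\frac{|\beta|X^2}a\Big),\label{zeta}\\
\pa_\rho\log a&=\frac92\,\frac{|\zeta|^2}{a^2}+O\Big(\frac{|\beta|X^2}{a^2}\Big).\label{aeq}
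\end{align}
As in \eqref{H1}, $\pa_\rho X\le\|V''\|_{L^2}\|f\|_{L^\infty}$.

Consider an interval starting at $\rho=0$ on which
\begin{equation}\label{boot}
X\le M_1|\zeta|,\qquad I\le\eta .
\end{equation}
Here $M_1\ge2M$ will be chosen below, and $\eta\le1/M_1$ is so small that \eqref{shape} holds. On this interval
\[
\pa_\rho X\le C(|\zeta|+|\beta|X),\qquad \pa_\rho\log|\zeta|\ge\frac38-C|\beta|-CM_1\frac{|\beta|X}a .
\]
Since $\int|\beta|\,d\rho\le|\beta_0|$ and $M_1I\le1$, we obtain
\begin{equation}\label{zetagrowth}
|\zeta(\rho')|\le Ce^{-\frac38(\rho-\rho')}|\zeta(\rho)|\qquad(\rho'\le\rho).
\end{equation}
It follows that
\[
X(\rho)\le C\Big(\ep+\int_0^\rho|\zeta|\,d\rho'\Big)\le C_3M|\zeta(\rho)|,
\]
with $C_3\geq1$ independent of $M_1$. We take $M_1=2C_3M$.

Next, $|\zeta|\le X$ gives $X\le\ep e^{C\rho}$, and $|\zeta|\le a$ gives $X/a\le M_1$. Hence
\[
I\le|\beta_0|\int_0^\infty e^{-\rho}\min\big(M_1,2\ep e^{C\rho}\big)\,d\rho\le\frac\eta2
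\]
if $\ep$ is small. Both bounds in \eqref{boot} have been improved, so they hold for all $\rho$.

By \eqref{zetagrowth}, $a\ge|\zeta|\ge ce^{3\rho/8}$, where from now on constants may depend on the solution. Also $a\le a_*+CX\le Ce^{C\rho}$. Thus $a\to\infty$ as $\beta\to0$. This happens at the finite time
\[
T=\int_{\beta_0}^0\frac{2\,d\beta}a .
\]
For fixed $\rho$ we have $a\to1$ as $\ep\to0$. By dominated convergence, $T\to2|\beta_0|$.

\medskip\noindent{\bf Step 2: the profile.} Fix a large $\rho$ and a small constant $\nu>0$. Put $\rho_1=\nu\rho$, $\delta=e^{-\nu\rho}$, $a=a(\rho)$ and $a_1=a(\rho_1)$. Let
\[
J=[\xi_-,\xi_+]=[\xi_0+\delta,\ \xi_0+\pi-\delta],\qquad \xi_0=\xi_0(\rho).
\]
Let $J_1$ be the interval at time $\rho_1$ that the flow carries to $J$. The flow preserves the measure $f^{-2}d\xi$. So by \eqref{shape},
\[
|J_1|\le Ca_1^2\int_Jf^{-2}\,d\xi\le\frac{Ca_1^2}{a^2\delta}.
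\]
At time $\rho_1$ we have $f\ge c/a_1$ and $X\le M_1a_1$. The oscillation of $\log f$ on $J_1$ is therefore at most $Ca_1^2|J_1|^{1/2}$. If $\nu$ is small enough, both this oscillation and $|J_1|$ are $O(\delta)$.

It follows that at time $\rho_1$ the cross product of two points $\bp$ over $J_1$ equals a constant times their angular distance, up to a factor $1+O(\delta)$. In particular it is additive along $J_1$, up to such a factor. Since $I(\rho)-I(\rho_1)\le C\delta$, Lemma \ref{lem:area} shows that this additivity persists at time $\rho$. For $\xi\in J$ it reads
\[
\frac{\sin(\xi-\xi_-)}{f(\xi_-)f(\xi)}+\frac{\sin(\xi_+-\xi)}{f(\xi)f(\xi_+)}=(1+O(\delta))\frac{\sin2\delta}{f(\xi_-)f(\xi_+)} .
\]
Both sines on the left equal $\sin(\xi-\xi_0)+O(\delta)$. Hence on $J$
\[
f(\xi)=\lambda\big(|\sin(\xi-\xi_0)|+O(\delta)\big),\qquad \lambda=\frac{f(\xi_-)+f(\xi_+)}{\sin2\delta}.
\]
By \eqref{shape}, $\lambda\approx a$, and $f=O(a\delta)$ outside $J+\pi\Z$. Averaging over $\T$ determines $\lambda$, and we conclude that
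\begin{equation}\label{profile}
\frac{f(\xi)}a=\frac\pi2|\sin(\xi-\xi_0)|+O(e^{-\nu\rho}).
\end{equation}

\medskip\noindent{\bf Step 3: the rate.} By \eqref{profile}, $|\zeta|/a=\frac13+O(e^{-\nu\rho})$. Then \eqref{aeq} gives $\pa_\rho\log a=\frac12+O(e^{-\nu\rho})$. So $a|\beta|^{1/2}$ has a limit $A_1>0$, and
\[
T-t=\int_\beta^0\frac{2\,d\beta'}a\sim\frac4{3A_1}|\beta|^{3/2}.
\]
Hence $(T-t)^{1/3}a$ has a positive limit, which we call $2A/\pi$. The asymptotics of $f$ follow from \eqref{profile}, and those of $\beta$ from $d\beta/dt=a/2$. Together with \eqref{grad}, this proves Theorem \ref{thm2}.

\section{Solutions with compact support}\label{sec:compact}

In this section $m\ge3$ and all functions are $m$-fold symmetric. We write $\bu[w]$ for the velocity obtained from $w$ through \eqref{BS}. Let
\[
\|w\|_*^2=\int_{\R^2}w^2\varrho\,d\bx,\qquad \varrho=\frac1{r^3(1+r^2)} .
\]
This norm is finite when $|w|\le Cr$.

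\subsection{Stability and uniqueness}

\begin{lem}\label{lem:stab}
Let $\Theta$ be as in Theorem \ref{thm3}. Let $\theta$ be a solution of \eqref{SQG}, \eqref{BS} on $[0,T]$ with $\theta(0,t)=0$ and $|\nabla\theta|\le B$. Then
\[
\|\theta(t)-\Theta(t)\|_*\le C(B,T,\Theta)\,\|\theta(0)-\Theta(0)\|_*\qquad(0\le t\le T).
\]
\end{lem}
\begin{proof}
We first show that $\|\bu[w]\|_*\le C\|w\|_*$. By symmetry, we may average the kernel of $\bu[\cdot]$ over the $m$ rotations of $\by$. By \eqref{taylor} and its derivative in $\bx$, the averaged kernel is bounded by a constant times
\[
\frac{|\bx|^2}{|\by|^4}+\frac{|\bx|}{|\by|^3}\mathbf 1_{|\by|\le r_0}\quad\text{if }|\by|\ge2|\bx|,\qquad
\frac1{|\bx|^2}+\frac{|\bx|}{|\by|^3}\mathbf 1_{|\by|>r_0}\quad\text{if }|\by|\le\frac{|\bx|}2 .
\]
For $|\bx|\approx|\by|$ we use the $L^2$ bound for the Riesz transforms.

Let $w_j$ and $u_j$ be $2^{-2j}$ times the $L^2$ norms of $w$ and $\bu[w]$ on the annulus $2^j\le r/r_0<2^{j+1}$. The bounds above give
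\[
u_j\le C\sum_l2^{-|j-l|}w_l+C\sum_{l\text{ between $0$ and $j$}}w_l .
\]
Hence
\[
2^{-|j|/2}u_j\le C\sum_l2^{-|j-l|/2}\,2^{-|l|/2}w_l .
\]
Since $\|w\|_*^2\approx\sum2^{-|j|}w_j^2$, the claim follows from Young's inequality.

Now $w=\theta-\Theta$ satisfies
\[
\pa_tw+\bu[\Theta]\cdot\nabla w+\bu[w]\cdot\nabla\theta=0 .
\]
The weight $\varrho$ is radial, and the radial part of $\bu[\Theta]$ is $O(r)$ by \eqref{vel}. Thus $|\bu[\Theta]\cdot\nabla\varrho|\le C\varrho$. Multiply the equation by $w\varrho$ and integrate over an annulus centered at the origin. The boundary terms are $O(r^4\varrho)$, which tends to zero as $r\to0$ and as $r\to\infty$. We obtain $\frac d{dt}\|w\|_*^2\le C(1+B)\|w\|_*^2$.
\end{proof}

\subsection{Local existence and proof of Theorem \ref{thm3}}

Part (i) follows from Lemma \ref{lem:stab}.

For the existence statement in (ii) we adapt the scale-invariant H\"older estimates of \cite{EJ}. Here $\nabla\bu$ may be unbounded at the origin, but its symmetric part is bounded. Define
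\[
[g]=\sup_{\bx\ne\by}\frac{\min(|\bx|,|\by|)^{1/2}\,|g(\bx)-g(\by)|}{|\bx-\by|^{1/2}},\qquad \mathcal M=\|\nabla\theta\|_{L^\infty}+[\nabla\theta].
\]
We claim that for smooth compactly supported $\theta$,
\begin{equation}\label{holder}
\|\nabla\bu+\nabla\bu^T\|_{L^\infty}+[\nabla\bu]\le C\mathcal M .
\end{equation}

Fix $\bx_0$ with $|\bx_0|=R>0$. Let $\chi$ be a smooth radial cutoff at scale $R$, equal to $1$ for $r\le2R$ and to $0$ for $r\ge4R$. Split $\theta$ into $\chi(\theta-\theta(0))$ and the remainder.

By the local H\"older estimate for the Riesz transforms, the velocity gradient of the first part has size $O(\mathcal M)$ on $|\bx-\bx_0|\le R/2$. Its $C^{1/2}$ seminorm there is $O(\mathcal MR^{-1/2})$.

The remainder is constant for $r\le2R$, and its gradient is $O(\mathcal M)$. So its velocity has second derivatives $O(\mathcal M/R)$ for $r\le3R/2$. The gradient of that velocity at the origin is trace free and commutes with $R_{2\pi/m}$. As $m\ge3$, it is antisymmetric.

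This proves the first bound in \eqref{holder}, and the second for $|\bx-\by|\le|\bx|/2$. For other pairs, a chain of such steps gives $|\nabla\bu(\bx)-\nabla\bu(\by)|\le C\mathcal M\log\big(2+|\bx-\by|/\min(|\bx|,|\by|)\big)$, which suffices.

Along trajectories of a smooth solution, the logarithmic derivatives of $|\bx|$, $|\bx-\by|$ and $|\nabla\theta|$ are controlled by the symmetric part of $\nabla\bu$. Moreover $q=\nabla\theta(\bx)-\nabla\theta(\by)$ satisfies
\[
\frac{dq}{dt}=-\nabla\bu(\bx)^Tq-\big(\nabla\bu(\bx)-\nabla\bu(\by)\big)^T\nabla\theta(\by).
\]
By \eqref{holder}, $\mathcal M(t)\le\mathcal M(0)+C\int_0^t\mathcal M^2$.

Using a radial cutoff, make $\theta_0$ constant in a small disc around the origin. This gives smooth data with uniformly bounded $\mathcal M$. By the continuation criterion of \cite{CMT}, the corresponding solutions exist on a common time interval. They are uniformly Lipschitz there and their supports are uniformly bounded. A subsequence converges to a Lipschitz solution with datum $\theta_0$. The $L^2$ estimate for the difference of two Lipschitz solutions gives uniqueness, and hence symmetry.

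Finally, let $\theta$ be such a solution on $[0,T]$. The origin is a stagnation point, so $\theta(0,t)=\theta_0(0)$. For a compactly supported function, \eqref{BS} differs from $\Lambda^{-1}$ by a constant and a multiple of $|\bx|^2$. Applied to the function $1$, it gives $-|\bx|^2/(4r_0)$.

Therefore, for each $\lambda>0$ there are angles $\omega_\lambda(t)$, with $\omega_\lambda(0)=\beta_0\log\lambda$, such that
\[
\theta_\lambda(\bx,t)=\lambda^{-1}\big(\theta(\lambda R_{\omega_\lambda(t)}\bx,t)-\theta_0(0)\big)
\]
solves \eqref{SQG}, \eqref{BS}. These solutions have the same Lipschitz constant as $\theta$.

The datum of $\Theta$ is invariant under this rescaling. So $\theta_\lambda(\cdot,0)\to\Theta(\cdot,0)$ pointwise as $\lambda\to0$, and also in the norm $\|\cdot\|_*$ by dominated convergence. By Lemma \ref{lem:stab}, $\theta_\lambda(t)\to\Theta(t)$ in that norm for every $t\le T$. The uniform Lipschitz bound makes the convergence locally uniform, and gives $\|\nabla\Theta(t)\|_{L^\infty}\le\|\nabla\theta(t)\|_{L^\infty}$. This completes the proof of Theorem \ref{thm3}.

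\end{document}
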